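\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{restateA}{Theorem~\ref{thmStrict}}
\newtheorem*{restateB}{Theorem~\ref{thmPattern}}
\newtheorem*{restateC}{Corollary~\ref{corAlmostAll}}

\newcommand{\av}{\mathrm{Av}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Strict monotonicity of Stanley--Wilf limits\\ for almost all patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
If a permutation $\tau$ properly contains a permutation $\pi$, then their
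Stanley--Wilf limits satisfy $L(\pi)\leqslant L(\tau)$. We prove that, for almost
every $\pi$, this inequality is strict for every such $\tau$. More precisely,
adding a point to a pattern $\pi$ of length $k$ increases its limit unless the
new pattern has an interval that misses the new point and has limit at least
$L(\pi)/(k-1)^2$. We also establish a pattern theorem in the style of Kesten,
from which it follows that, for almost every $\pi$, each proper subclass of
$\av(\pi)$ has upper growth rate less than $L(\pi)$. Both results rest on a bound
for griddings: in a $\pi$-avoiding permutation cut into large cells, the layout
and interleaving of the cells contribute a factor of at most about $(k-1)^2$ to
the growth rate, however large $L(\pi)$ may be. Whether strict monotonicity holds
for all patterns remains open.
\end{abstract}

\section{Introduction}

We identify a permutation $\sigma$ of length $|\sigma|=n$ with its set of
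\textbf{points} $(i,\sigma(i))$, and call the two coordinates of a point its
\emph{position} and its \emph{value}. A \textbf{copy} of $\pi$ in $\sigma$ is a
set of points ordered, both by position and by value, like the points of $\pi$.
If there is such a copy then $\sigma$ \textbf{contains} $\pi$, and otherwise it
\textbf{avoids} $\pi$. A \textbf{permutation class} is a set of permutations that
includes everything contained in any of its members. We write $\av(\pi)$ for the
class of permutations avoiding $\pi$, and $\av_n(\pi)$ for its members of
length~$n$.

An \textbf{interval} of a permutation is a non-empty set of points whose
positions are consecutive and whose values are consecutive. It is \textbf{proper}
if it is not the whole permutation. For example, the entries $453$ form an
interval of $264531$, with pattern $231$. We often use the same symbol for an
interval and for its pattern. A permutation is \textbf{simple} if each of its
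proper intervals is a single point.

By results of Arratia~\cite{Arratia} and of Marcus and Tardos~\cite{MT}, the
\textbf{Stanley--Wilf limit}
$$
L(\pi)\;=\;\lim_{n\to\infty}|\av_n(\pi)|^{1/n}
$$
exists and is finite for every $\pi$. Thus $L(1)=0$ and $L(12)=L(21)=1$. Exact
values are known only for very special patterns. Fox~\cite{Fox} showed that for
almost all $\pi$ of length $k$ the limit is exponential in a power of $k$. Here
and below, a statement holds for \textbf{almost all} patterns if the proportion
of patterns of length $k$ that satisfy it tends to $1$ as $k\to\infty$.

If $\tau$ properly contains $\pi$, then $\av(\pi)\subsetneq\av(\tau)$, so
$L(\pi)\leqslant L(\tau)$. Is this inequality always strict? We know of neither a
proof nor a counterexample. The corresponding statement for classes with two
forbidden patterns is false: Albert, Atkinson, Brignall, Ru\v{s}kuc, Smith and
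West~\cite{AABRSW} showed that certain points can be added to $\beta$ with no
effect on the growth rate of the class avoiding both $321$ and $\beta$.

Positive answers are known for patterns of particular shapes.
B\'ona~\cite{Bona2005} proved that if $\pi$ starts with its least entry, then
prefixing a new least entry increases $\sqrt{L(\pi)}$ by exactly one. More
recently~\cite{Bona2026}, he has obtained strict inequalities for further
families by inflating entries of avoiding permutations into increasing runs. If
$\tau$ is simple, then any point of a $\tau$-avoider may be replaced by an
interval with any $\tau$-avoiding pattern, and strictness can be deduced from
this fact. However, the proportion of permutations that are simple tends only to
$e^{-2}$ (see~\cite{AAK}). Once $\tau$ has both an interval $12$ and an interval
$21$, either way of doubling a point of an avoider may create a copy of $\tau$.

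In this paper we show that intervals are no obstacle provided that their own
limits are small. If $\pi$ has length $k\geqslant2$, we say that a permutation
$\gamma$ is \textbf{negligible} for $\pi$ if
$$
(k-1)^2L(\gamma)\;<\;L(\pi).
$$
Our main result is the following.

\begin{restateA}
Let $\tau$ be obtained by adding a point $z$ to a pattern $\pi$ of length at
least two. If every interval of $\tau$ that does not include $z$ is negligible
for $\pi$, then $L(\pi)<L(\tau)$.
\end{restateA}

We call a pattern of length at least two \textbf{diffuse} if all its proper
intervals are negligible for it. For these patterns we also describe the
small-scale structure of a typical avoider.

\begin{restateB}
Let $\pi$ be diffuse and let $\omega$ be a non-empty permutation avoiding $\pi$.
There are constants $\delta>0$ and $\Lambda<L(\pi)$ such that, for all large $n$,
at most $\Lambda^n$ members of $\av_n(\pi)$ have fewer than $\delta n$ intervals
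with pattern $\omega$.
\end{restateB}

Almost all patterns are diffuse, so these theorems have the following
consequence.

\begin{restateC}
For almost all $\pi$, every pattern properly containing $\pi$ has a larger
Stanley--Wilf limit, every pattern properly contained in $\pi$ has a smaller one,
and every proper subclass of $\av(\pi)$ has upper growth rate less than $L(\pi)$.
\end{restateC}

We do not settle the question for every pair of patterns.
Corollary~\ref{corEquality} records what a counterexample would have to look
like.

Our general strategy, which is to make a sparse set of local changes and count
the ways of placing them, is that of Kesten's pattern theorem for self-avoiding
walks~\cite{Kesten}. It was extended to lattice clusters by Madras~\cite{Madras},
and Atapour and Madras~\cite{AM} used Kesten's method to prove ratio limit
theorems for some classes of permutations. The main task here is to show that a
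typical avoider has many places at which such a change is safe, although we know
neither the value of $L(\pi)$ nor the overall shape of the avoider.

In Section~\ref{sectGriddings}, we count avoiders by means of their griddings,
and deduce that a typical avoider has many cells containing any given finite set
of negligible patterns. Section~\ref{sectSurgery} introduces an operation that
replaces such cells by arbitrary intervals, and bounds the information that it
destroys. The two theorems are proved in Section~\ref{sectMain}. Their
consequences are collected in Section~\ref{sectImplications}, and we finish by
discussing the remaining cases.

\section{Griddings of avoiders}\label{sectGriddings}

Throughout the paper, $\pi$ is a pattern of length $k\geqslant2$. In this
section, we separate the description of a $\pi$-avoider into the contents of its
cells and a ``frame'' that holds the cells together. We show that there are few
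frames. Most of the growth must therefore come from the contents of the cells.

\subsection{Notation and definitions}

We use three known facts. A $0/1$ matrix \emph{avoids} $\pi$ if no $k$ of its
non-zero entries, in distinct rows and distinct columns, are arranged like the
points of $\pi$.
\begin{enumerate}[(F1)]
\item For every non-empty $\gamma$ and every $n\geqslant1$, we have
  $|\av_n(\gamma)|\leqslant L(\gamma)^n$. This follows from the
  supermultiplicativity of $|\av_n(\gamma)|$ (Arratia~\cite{Arratia}).
\item There is a constant $c$ such that every $m\times m$ matrix avoiding $\pi$
  has at most $cm$ non-zero entries (Marcus and Tardos~\cite{MT}).
\item There is a constant $K\geqslant1$ such that at most $K^m$ such matrices
  avoid $\pi$. Klazar~\cite{Klazar} showed that this follows from (F2).
\end{enumerate}
Both $c$ and $K$ may be taken to be explicit functions of $k$.

Let $\sigma$ have length $n\geqslant t$. The \textbf{gridding of mesh $t$} divides
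the positions into $m=\ceil{n/t}$ \textbf{columns} and the values into $m$
\textbf{rows}. Each consists of $t$ consecutive integers, except that the last
may be shorter. Note that $m\leqslant2n/t$. Rows and columns are both called
\textbf{lines}. A \textbf{cell} is an intersection of a row and a column that
contains at least one point of $\sigma$.

The \textbf{row-column graph} has a vertex for each line, and an edge for each
cell, joining its row to its column. The \textbf{degree} of a line is the number
of its cells. If $\sigma$ avoids $\pi$, then so does the $m\times m$ matrix that
records the cells. In that case there are at most $cm$ cells, and at most $K^m$
possibilities for the graph.

The \textbf{word} of a column is formed by reading its points from left to right
and writing down the cell of each. The word of a row is formed in the same way,
reading upwards. The \textbf{frame} of $\sigma$ consists of its row-column graph
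and the words of all its lines. The frame determines the set of positions and the
set of values of the points in each cell. Hence $\sigma$ is determined by its
frame together with the pattern in each cell.

This description of a gridded permutation, by one interleaving for each vertex of
its row-column graph, is used by Bevan~\cite{Bevan} and by Albert and
Vatter~\cite{AV} to find the growth rates of grid classes. In a grid class, every
interleaving is permitted. For us, the point is that avoidance excludes most of
them.

\subsection{Counting words}

A line may have degree far greater than $k$. Nevertheless, its word uses only
$k-1$ letters at a time, and changes this alphabet a bounded number of times. The
proof uses the same pigeonhole argument as the bound on ``wide'' blocks
in~\cite{MT}.

\begin{lemma}\label{lemmaWords}
Fix a line with $s\leqslant t$ points, and its $d$ cells. Among permutations
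avoiding $\pi$, the number of possibilities for the word of this line is at most
$$
\big((t+1)d^k\big)^{d^k+1}(k-1)^s.
$$
\end{lemma}

\begin{proof}
We treat a row; the argument for a column is the same. Repeatedly remove from the
word its shortest prefix that has $k$ distinct letters. Call the pieces removed
\emph{segments}. What is left at the end, the \emph{remainder}, has at most $k-1$
distinct letters.

Suppose that $k$ segments have the same set of letters. These segments occupy
disjoint ranges of values, and the $k$ letters occupy disjoint ranges of
positions. For each $i$, choose a point that belongs to the $i$th of these
letters from the left and to the $\pi(i)$th of these segments from the bottom.
The chosen points form a copy of $\pi$, which is impossible. So the number of
segments is at most $(k-1)\binom dk\leqslant d^k$.

Add empty segments until there are exactly $d^k$. For each segment, and for the
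remainder, record its length and a list of $k$ letters, with repetition allowed.
We choose the list so that the final letter of a segment is its $k$th entry, and
every other letter of the segment or remainder is among its first $k-1$ entries.
There are at most $(t+1)d^k$ possibilities for each of these $d^k+1$ records.
Given the records, there are at most $k-1$ possibilities for each letter of the
word.
\end{proof}

\subsection{Counting frames}

Lines of very large degree are too rare to matter, so Lemma~\ref{lemmaWords}
gives a bound on the number of frames in which $c$ and $K$ affect only the mesh.

\begin{lemma}\label{lemmaFrames}
For every $\varepsilon>0$ there is a $t_0$ such that, whenever
$n\geqslant t\geqslant t_0$, the members of $\av_n(\pi)$ have at most
$\big((1+\varepsilon)(k-1)^2\big)^n$ distinct frames of mesh $t$.
\end{lemma}

\begin{proof}
Let $D\geqslant3$ be an integer, and put $P(t)=\big((t+1)D^k\big)^{D^k+1}$. Fix
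the row-column graph. By Lemma~\ref{lemmaWords}, the words of all the lines of
degree at most $D$ can be chosen in at most $P(t)^{2m}(k-1)^{2n}$ ways.

A line of degree $d>D$ has at most $d^t\leqslant D^{td/D}$ possible words, since
$x^{1/x}$ is decreasing for $x\geqslant3$. The degrees of the lines sum to at most
$2cm$. So the words of all the lines of degree greater than $D$ can be chosen in
at most $D^{2ctm/D}\leqslant D^{4cn/D}$ ways.

There are at most $K^m$ graphs. Hence the $n$th root of the number of frames is
at most
$$
(k-1)^2\,D^{4c/D}\,\big(KP(t)^2\big)^{2/t}.
$$
Choose $D$ so that $D^{4c/D}<1+\varepsilon$. Then $P$ is a fixed polynomial, so
the last factor tends to $1$ as $t\to\infty$.
\end{proof}

\subsection{Rich cells}

Given a finite set $\GGG$ of non-empty permutations, we say that a cell is
\textbf{$\GGG$-rich} if it contains a copy of each member of $\GGG$.

\begin{lemma}\label{lemmaRich}
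Suppose that every member of $\GGG$ is negligible for $\pi$. Then there are a
mesh $t$ and constants $\theta>0$ and $\Lambda_0<L(\pi)$ such that, for all
$n\geqslant t$, at most $\Lambda_0^n$ members of $\av_n(\pi)$ have fewer than
$\theta n$ points in $\GGG$-rich cells.
\end{lemma}

\begin{proof}
Write $L=L(\pi)$. Choose $\lambda>0$ and $\varepsilon>0$ such that
$L(\gamma)\leqslant\lambda$ for all $\gamma\in\GGG$, and
$$
\Lambda_0\;=\;(1+\varepsilon)^3(k-1)^2\lambda\;<\;L.
$$
In particular, $\lambda<L$. Take $t$ large enough that Lemma~\ref{lemmaFrames}
applies and $(|\GGG|+1)^{2c/t}\leqslant1+\varepsilon$. Take $\theta>0$ small
enough that $(L/\lambda)^\theta\leqslant1+\varepsilon$.

To specify one of the permutations in question, we first choose its frame. We
then label each cell, either as rich or with a member of $\GGG$ that it avoids.
There are at most $(|\GGG|+1)^{cm}\leqslant(1+\varepsilon)^n$ labellings.

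Finally we choose the pattern in each cell. By (F1), a cell with $s$ points has
at most $L^s$ possible patterns if it is rich, and at most $\lambda^s$ otherwise.
Fewer than $\theta n$ points lie in rich cells, so the number of choices at this
step is at most $\lambda^n(L/\lambda)^{\theta n}\leqslant(1+\varepsilon)^n\lambda^n$.
The product of the three bounds is $\Lambda_0^n$.
\end{proof}

\section{Surgery}\label{sectSurgery}

A cell is not usually an interval, because other cells share its row and its
column. To make it into one, we have to delete points, and these may lie far from
the cell. In this section, we use a second, coarser gridding to select cells for
which the deleted points can be restored from a bounded amount of information.

\subsection{Notation and definitions}

We consider two griddings of $\sigma$, with meshes $t$ and $T\geqslant t$. We call
their cells and lines \textbf{fine} and \textbf{coarse} respectively. The
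\textbf{cross} of a fine cell is the set of points in its row or its column. A
cross has at most $2t$ points. Each point lies in at most $2t$ crosses, since a
fine line has at most $t$ cells.

A set of fine cells is \textbf{well spaced} if every coarse cell that meets one
of their crosses has more than $2t$ points and meets no other of their crosses.
We call the members of a well spaced set \textbf{sites}. Distinct sites have
disjoint crosses, so they share neither a row nor a column. Any subset of a well
spaced set is well spaced.

Let $S$ be well spaced, and suppose that each $s\in S$ has been assigned a
permutation $\omega_s$, its \textbf{filling}. To perform \textbf{surgery} on $S$,
we delete the cross of every $s\in S$, and then draw a copy of $\omega_s$ inside
the rectangle occupied by $s$. We denote the resulting permutation by
$\sigma[S]$. The points of $\sigma$ that are not deleted are the
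\textbf{survivors}, and the inserted copies are the \textbf{blocks}. Each
non-empty block is an interval of $\sigma[S]$. The set of blocks is the
\textbf{marking} of $\sigma[S]$. The same permutation may arise from different
surgeries with different markings.

The reason for operating on rich cells is as follows.

\begin{obs}\label{obsPullBack}
Suppose that the sites in $S$ are $\GGG$-rich, and consider a copy of a pattern
$\tau$ in $\sigma[S]$. Its intersection with any block is either empty or an
interval of $\tau$. We may simultaneously replace any number of these
intersections whose patterns lie in $\GGG$ by points of $\sigma$ from the
corresponding sites, and still have a copy of $\tau$.
\end{obs}

Indeed, each such site contains the pattern required, and no other point of the
copy lies in the row or the column of that site.

\subsection{Finding sites}

\begin{lemma}\label{lemmaSites}
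Given $t$ and $\theta>0$, there are $T\geqslant t$ and $\kappa>0$ with the
following property. If $n\geqslant T$, and $\sigma\in\av_n(\pi)$ has at least
$\theta n$ points in $\GGG$-rich fine cells, then $\sigma$ has a well spaced set
of at least $\kappa n$ such cells.
\end{lemma}

\begin{proof}
Take an integer $T\geqslant\max(t,16ct^3/\theta)$. There are at least $\theta n/t$
rich fine cells.

Call a coarse cell \emph{small} if it has at most $2t$ points. By (F2) there are
at most $2cn/T$ coarse cells, so at most $4ctn/T$ points lie in small ones. These
points belong to at most $8ct^2n/T\leqslant\theta n/(2t)$ crosses. Hence there
are at least $\theta n/(2t)$ rich fine cells whose crosses meet no small coarse
cell.

Say that two fine cells \emph{clash} if their crosses meet a common coarse cell.
A cross meets at most $2t$ coarse cells, each of these has at most $T$ points,
and each point lies in at most $2t$ crosses. So a fine cell clashes with at most
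$4t^2T$ fine cells, including itself. Choosing sites greedily, we obtain the
result with $\kappa=\theta/(8t^3T)$.
\end{proof}

\subsection{Undoing surgery}

\begin{lemma}\label{lemmaUndo}
There is a constant $B\geqslant1$, depending only on $t$ and $T$, such that a
permutation with a marking of $j$ non-empty blocks arises by surgery from at most
$B^j$ pairs $(\sigma,S)$.
\end{lemma}

\begin{proof}
A coarse cell that loses any points has more than $2t$ points and loses at most
$2t$ of them. So every coarse cell, and hence every coarse line, contains a
survivor. In each coordinate, the survivors divide the deleted points into
\emph{gaps}: one between each two consecutive survivors, and one at each end. No
gap contains a whole coarse line, so each has fewer than $2T$ points.

The marked permutation tells us which points are survivors, and how they are
ordered in each coordinate. For each point $x$ in the cross of a site $s$, we
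record the following data.
\begin{enumerate}[(a)]
\item Whether $x$ lies in the row of $s$, in its column, or in both.
\item A survivor $y$ in the same coarse cell as $x$. If $x$ lies in the row of
  $s$, then fewer than $T$ survivors have values between $y$ and the block at
  $s$. Otherwise, the same is true of positions. So, given the block, there are
  at most $2T$ possibilities for $y$.
\item In each coordinate, the gap containing $x$ and the rank of $x$ within that
  gap. Given $y$, there are at most $2T$ possibilities for each of these four
  items.
\end{enumerate}
These records determine the order of all the points of $\sigma$ in both
coordinates, so they determine $\sigma$. They also determine $S$, since the
points of a site are those that lie in both its row and its column. Each block
requires at most $2t$ records, so we may take $B=\big(1+3(2T)^5\big)^{2t}$.
\end{proof}

\subsection{Counting surgeries}

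The cost of undoing a surgery is a fixed factor for each site. On the other hand,
the number of ways to choose the sites contributes an arbitrarily large factor
for each site, if we choose sufficiently few of them. The next lemma makes this
comparison.

\begin{lemma}\label{lemmaCount}
Fix $t$, $T$, $\kappa>0$, $M\geqslant1$, a positive integer $\ell$, and a pattern
$\tau$ of length at least two. Put
$$
\delta\;=\;\frac{\kappa}{2BM\,L(\tau)^\ell}
\qquad\text{and}\qquad
j\;=\;\floor{\delta n}.
$$
For all large $n$, let $\FFF_n$ be a set of permutations of length $n$, each
equipped with a well spaced set of at least $\kappa n$ sites, and with a
non-empty filling of length at most $\ell$ for each site. Consider the surgeries
on exactly $j$ of the sites of a member of $\FFF_n$. Suppose that
\begin{enumerate}[(i)]
\item every permutation that results avoids $\tau$, and
\item no permutation results with more than $M^j$ different markings.
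\end{enumerate}
Then $\limsup\limits_{n\to\infty}|\FFF_n|^{1/n}\leqslant2^{-\delta}L(\tau)$.
\end{lemma}

\begin{proof}
We have $L(\tau)\geqslant1$, so $\delta<\kappa$. Let $n$ be large enough that
$j\geqslant1$. Each member of $\FFF_n$ admits at least
$(\kappa n/j)^j\geqslant(\kappa/\delta)^j$ surgeries.

The resulting permutations have lengths between $1$ and $n+\ell j$. By (i) and
(F1), there are at most $(n+\ell j)L(\tau)^{n+\ell j}$ of them. By (ii) and
Lemma~\ref{lemmaUndo}, each results from at most $(BM)^j$ surgeries. Therefore
$$
|\FFF_n|\,(\kappa/\delta)^j\;\leqslant\;(BM)^j\,(n+\ell j)\,L(\tau)^{n+\ell j}.
$$
By our choice of $\delta$, this says that
$|\FFF_n|\leqslant(n+\ell j)\,2^{-j}L(\tau)^n$.
\end{proof}

\section{Growth rates}\label{sectMain}

Both of our theorems are applications of Lemma~\ref{lemmaCount}. For the pattern
theorem, we fill every site with the same $\pi$-avoider. For strict monotonicity,
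we fill each site with just enough to create a copy of $\pi$.

\subsection{The pattern theorem}

\begin{thm}\label{thmPattern}
Let $\pi$ be diffuse and let $\omega$ be a non-empty permutation avoiding $\pi$.
There are constants $\delta>0$ and $\Lambda<L(\pi)$ such that, for all large $n$,
at most $\Lambda^n$ members of $\av_n(\pi)$ have fewer than $\delta n$ intervals
with pattern $\omega$.
\end{thm}

\begin{proof}
Let $\GGG$ be the set of patterns of the proper intervals of $\pi$. Take $t$,
$\theta$ and $\Lambda_0$ from Lemma~\ref{lemmaRich}, and $T$ and $\kappa$ from
Lemma~\ref{lemmaSites}. Put $\ell=|\omega|$ and $M=2^{\ell^2+4t\ell+1}$, and
define $\delta$ and $j$ as in Lemma~\ref{lemmaCount}, with $\tau=\pi$.

Let $\FFF_n$ consist of the members of $\av_n(\pi)$ that have at least $\theta n$
points in $\GGG$-rich fine cells, but fewer than $\delta n$ intervals with
pattern $\omega$. Equip each with the sites provided by Lemma~\ref{lemmaSites},
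and give every site the filling $\omega$. Let $\sigma\in\FFF_n$, and let $S$ be a
set of $j$ of its sites.

Suppose that $\sigma[S]$ contains a copy of $\pi$. This copy does not lie within
one block, since $\omega$ avoids $\pi$. So each of its non-empty intersections
with a block is a proper interval of $\pi$. By Observation~\ref{obsPullBack},
$\sigma$ contains $\pi$, a contradiction. Thus condition (i) holds.

For condition (ii), we count the intervals of $\sigma[S]$ with pattern $\omega$.
They are of three kinds.
\begin{itemize}
\item Those that include a point of a block. There are $\ell j$ such points, each
  in at most $\ell$ intervals of length $\ell$, giving at most $\ell^2j$
  intervals.
\item Those that consist of survivors but are not intervals of $\sigma$. In at
  least one coordinate, such an interval has a deleted point between two of its
  own points. There are at most $2tj$ deleted points, and each accounts for at
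  most $\ell$ intervals in each coordinate, giving at most $4t\ell j$ intervals.
\item Those that are also intervals of $\sigma$. There are at most $j$ of these.
\end{itemize}
Any marking of this permutation is a subset of these at most
$(\ell^2+4t\ell+1)j$ intervals, so there are at most $M^j$ markings.

By Lemma~\ref{lemmaCount}, $\limsup|\FFF_n|^{1/n}\leqslant2^{-\delta}L(\pi)$. The
number of members of $\av_n(\pi)$ with fewer than $\delta n$ intervals with
pattern $\omega$ is at most $|\FFF_n|+\Lambda_0^n$. So we may take any $\Lambda$
strictly between $\max\big(2^{-\delta}L(\pi),\Lambda_0\big)$ and $L(\pi)$.
\end{proof}

\subsection{Adding a point to the pattern}

\begin{thm}\label{thmStrict}
Let $\tau$ be obtained by adding a point $z$ to a pattern $\pi$ of length at
least two. If every interval of $\tau$ that does not include $z$ is negligible
for $\pi$, then $L(\pi)<L(\tau)$.
\end{thm}

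\begin{proof}
Let $\GGG$ be the set of patterns of the intervals of $\tau$ that do not include
$z$. Take $t$, $\theta$ and $\Lambda_0$ from Lemma~\ref{lemmaRich}, and let $T$
and $\kappa_0$ be the constants given by Lemma~\ref{lemmaSites}. Let $\FFF_n$
consist of the members of $\av_n(\pi)$ with at least $\theta n$ points in
$\GGG$-rich fine cells. Since $\Lambda_0<L(\pi)$,
\begin{equation}\label{eqFull}
\lim_{n\to\infty}|\FFF_n|^{1/n}\;=\;L(\pi).
\end{equation}
For large $n$, each $\sigma\in\FFF_n$ has a well spaced set of
$N\geqslant\kappa_0n$ rich sites. We choose the fillings, and then verify the two
conditions of Lemma~\ref{lemmaCount}.

\subsubsection*{I. Choosing the fillings}

For each site $s$ of $\sigma$, let $\omega_s$ be a shortest filling for which the
single surgery $\sigma[\{s\}]$ contains $\pi$. The empty filling does not have
this property, and the filling $\pi$ does, so $1\leqslant|\omega_s|\leqslant k$.
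Fix a copy of $\pi$ in $\sigma[\{s\}]$, and call it the \emph{witness} of $s$.

Join two sites if the witness of one meets the cross of the other. The crosses
are disjoint and each witness has $k$ points, so this graph has at most $kN$
edges. By Tur\'an's theorem, it has an independent set of size at least
$N/(2k+1)$. We keep only the sites in this set, and put
$\kappa=\kappa_0/(2k+1)$.

Now let $S$ be any set of $j$ of these sites. For each $s\in S$, the witness of
$s$ is present in $\sigma[S]$, and it meets no block other than the one at $s$.

\subsubsection*{II. The result avoids $\tau$}

Suppose that $\sigma[S]$ contains a copy of $\tau$, and let $z'$ be the point of
this copy that corresponds to $z$. If a block meets the copy and does not include
$z'$, then the pattern of the intersection lies in $\GGG$. Using
Observation~\ref{obsPullBack}, replace all these intersections by points of
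$\sigma$.

If $z'$ lies in no block, then we obtain a copy of $\tau$ in $\sigma$. This is
impossible, because $\sigma$ avoids $\pi$.

Otherwise, $z'$ lies in the block at some site $s$. The other sites are disjoint
from the cross of $s$, so we obtain a copy of $\tau$ in $\sigma[\{s\}]$. Removing
$z'$ from this copy leaves a copy of $\pi$. Hence $\sigma[\{s\}]$ still contains
$\pi$ when $z'$ is removed from the filling $\omega_s$. This contradicts the
minimality of $\omega_s$, so condition (i) holds.

\subsubsection*{III. There are few markings}

Call a set of points of $\sigma[S]$ a \emph{transversal} if it meets every copy
of $\pi$. This notion does not depend on the marking.

For each $h$, there are at most $k^h$ minimal transversals with at most $h$
points. To see this, order the copies of $\pi$. Starting from the empty set,
repeatedly find the first copy not yet met and add one of its $k$ points. The
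possible runs of this process form a $k$-ary tree, which has at most $k^h$ leaves
of depth at most $h$. If we always add a point from a given minimal transversal,
then the process stops with exactly that transversal. So each minimal transversal
with at most $h$ points appears at one of these leaves.

The survivors avoid $\pi$, so the union of the blocks is a transversal. It has at
most $kj$ points, and it contains a minimal transversal $X$. For each $s\in S$,
the set $X$ meets the witness of $s$, and can only do so in the block at $s$. So
$X$ meets every block.

The marking is therefore determined by $X$, together with the block containing
each point of $X$. A point lies in at most $k^2$ intervals of length at most $k$.
Hence a given permutation results with at most $k^{kj}\cdot k^{2kj}$ markings,
and condition (ii) holds with $M=k^{3k}$.

We may now apply Lemma~\ref{lemmaCount} with $\ell=k$. Together
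with~\eqref{eqFull}, it gives $L(\pi)\leqslant2^{-\delta}L(\tau)<L(\tau)$.
\end{proof}

\section{Implications}\label{sectImplications}

\subsection{Points on the boundary}

Theorem~\ref{thmStrict} says nothing when $z$ is added at a corner of $\pi$,
since $\pi$ is then itself an interval of $\tau$. This case can be handled by
placing a monotone cell beside $\av(\pi)$. The growth rate of such a two-cell
class is given by the formula of Albert and Vatter~\cite{AV}; we include the
short calculation that we need.

\begin{lemma}\label{lemmaBoundary}
If $\tau$ is obtained from $\pi$ by adding a leftmost, rightmost, lowest or
highest point, then $L(\tau)\geqslant L(\pi)+1$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that the new point is rightmost, and that the last two
entries of $\tau$ form an ascent. Consider a permutation of length $n$ whose
first $n-i$ entries avoid $\pi$ and whose last $i$ entries are decreasing. A copy
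of $\tau$ could use at most one of the last $i$ entries, so its other points
would form a copy of $\pi$ among the first $n-i$. Hence
$$
|\av_n(\tau)|\;\geqslant\;\binom ni\,|\av_{n-i}(\pi)|.
$$
With $i=\floor{n/(L(\pi)+1)}$, the $n$th root of the right side tends to
$L(\pi)+1$.
\end{proof}

This gives a restriction on all possible cases of equality.

\begin{cor}\label{corEquality}
Suppose that $\tau$ is obtained by adding a point $z$ to a pattern $\pi$ of
length $k\geqslant2$, and that $L(\tau)=L(\pi)$. Then $z$ is extreme neither in
position nor in value, and $\tau$ has an interval $\gamma$, not including $z$,
such that
$$
2\leqslant|\gamma|<k
\qquad\text{and}\qquad
L(\gamma)\;\geqslant\;\frac{L(\pi)}{(k-1)^2}.
$$
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lemmaBoundary}. By
Theorem~\ref{thmStrict}, some interval $\gamma$ not including $z$ fails to be
negligible. It is not a single point, because $L(1)=0$. It does not have length
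$k$, because $z$ would then be at a corner.
\end{proof}

\subsection{Diffuse patterns}

The \textbf{upper growth rate} of a class $\CCC$ is $\limsup|\CCC_n|^{1/n}$,
where $\CCC_n$ is the set of its members of length $n$.

\begin{cor}\label{corDiffuse}
Let $\pi$ be diffuse.
\begin{enumerate}[(a)]
\item If $\tau$ properly contains $\pi$, then $L(\tau)>L(\pi)$.
\item Every proper subclass of $\av(\pi)$ has upper growth rate less than
  $L(\pi)$.
\item If $\pi$ properly contains a non-empty pattern $\beta$, then
  $L(\beta)<L(\pi)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), we may assume that $\tau$ has just one additional point $z$. An interval
of $\tau$ that does not include $z$ and has length less than $k$ is a proper
interval of $\pi$, and so is negligible. Hence Corollary~\ref{corEquality}
excludes equality.

For (b), a non-empty proper subclass omits some non-empty $\omega\in\av(\pi)$.
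None of its members has an interval with pattern $\omega$, so
Theorem~\ref{thmPattern} applies. Part (c) is the case of the subclass
$\av(\beta)$.
\end{proof}

Every simple pattern of length at least two is diffuse. So is every pattern of
length $k$ whose proper intervals have length at most two and whose limit exceeds
$(k-1)^2$. Almost all patterns are of this second kind.

\begin{cor}\label{corAlmostAll}
For almost all $\pi$, every pattern properly containing $\pi$ has a larger
Stanley--Wilf limit, every pattern properly contained in $\pi$ has a smaller one,
and every proper subclass of $\av(\pi)$ has upper growth rate less than $L(\pi)$.
\end{cor}

\begin{proof}
In a uniformly random permutation of length $k$, the expected number of intervals
of length $r$ is $(k-r+1)^2/\binom kr$. This is $O(1/k)$ for $r=3$ and for
$r=k-1$, and is $O(1/k^2)$ uniformly for $4\leqslant r\leqslant k-2$. So, with
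probability $1-O(1/k)$, every proper interval $\gamma$ has length at most two,
and hence $L(\gamma)\leqslant1$.

Fox~\cite[Theorem~2]{Fox} proved that
$L(\pi)\geqslant2^{\Omega((k/\log k)^{1/4})}$ for almost all $\pi$ of length $k$.
For large $k$, this exceeds $(k-1)^2$. So almost all patterns are diffuse, and
Corollary~\ref{corDiffuse} applies.
\end{proof}

\section{Concluding remarks}

Two kinds of pattern escape Corollary~\ref{corDiffuse}. The first are non-simple
patterns whose limit is at most $(k-1)^2$. The second have a proper interval that
accounts for all but a factor of $(k-1)^2$ of the limit. For these, we have
proved strictness only when the new point is placed as in
Theorem~\ref{thmStrict} or Lemma~\ref{lemmaBoundary}.

The difficulty is that, for such a pattern, our estimates allow nearly every cell
of a typical avoider to omit one of the relevant intervals. Changing a single
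cell so as to create $\pi$ might then always create $\tau$ as well, with the role
of $z$ played by a distant point. To go further, it seems necessary either to
alter the interleaving of several cells at once, or to understand the large-scale
shape of a typical avoider. We do not know whether there is a pair of patterns,
one properly containing the other, with the same Stanley--Wilf limit.

The gap between $L(\pi)$ and $L(\tau)$ that our proof provides is extremely
small. In view of Lemma~\ref{lemmaBoundary}, it is natural to ask whether
$L(\tau)\geqslant L(\pi)+1$ whenever $\pi$ is diffuse and $\tau$ properly
contains it.

\end{document}
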